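\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Magnetic response under optimal assumptions]{The magnetic response of disordered quantum gases to all orders, under optimal assumptions}
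\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a 3-dimensional gas of independent charged particles in a constant magnetic field and an ergodic random potential, which may be unbounded from above and from below. We show that the magnetization and the orbital susceptibility have an almost-sure non-random thermodynamic limit at every field as soon as the zero-field Fermi pressure is finite at all temperatures. The susceptibility of order $n\ge2$ converges if the density of states has, in addition, a moment of order $n-1$ at $-\infty$. Both conditions hold if the negative part of the potential has a moment of order $n+\frac12$, and this exponent is optimal for every $n\ge 2$. For Hamiltonians bounded from below all orders converge, and the pressure is of Gevrey class $2$ in the field. This class is optimal too.
\end{abstract}

\maketitle

\noindent MSC-2020 number: 82B10, 82B44, 81Q10, 47B10.

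\noindent Keywords: random Schr\"odinger operators, orbital magnetism, generalized susceptibilities, thermodynamic limit, de Haas--van Alphen effect.

\section{Introduction and main results}

\subsection{Introduction}

The derivatives of the grand-canonical pressure w.r.t.\ the magnetic field are the magnetization, the susceptibility and, from the third order on, the generalized susceptibilities. They are defined in a box. Their convergence for large boxes does not follow from that of the pressure, because each derivative brings down a vector potential as large as the box.

For the perfect gas the problem goes back to Angelescu \textit{et al.} \cite{ABN}, and it was solved at all orders by Briet \textit{et al.} \cite{BCL1,BCL2}. Periodic media are treated in \cite{BCS1,BCS2} and, as reported in \cite{BS}, in the thesis \cite{Sa}, which deals with generalized susceptibilities and also with alloy-type potentials. The closest work to ours is that of Briet and Savoie \cite{BS}. They take an ergodic potential $V_1+V_2$ with $V_1\in L^p_{\rm uloc}(\R^3)$, $p>3$, and $0\le V_2(x)\le c(\omega)(1+|x|^\alpha)$, $\alpha<\frac13$. They obtain the almost-sure limit of the pressure, of the magnetization, and of the susceptibility at zero field. The last limit is identified with the second derivative of the limiting pressure when $\alpha<\frac14$. The magnetization of disordered systems was later studied in \cite{ST} on the lattice and in \cite{CMT} in the plane. For Hamiltonians unbounded from below the integrated density of states is constructed in \cite{HLMW}, where it is observed that the Fermi gas may still be well defined. We know of no result on its susceptibilities.

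In this paper we treat all orders and all fields, and we find the moment condition needed at each order. The main tool is a deterministic inequality, valid in any bounded open set with a constant independent of the set and of the potential. It bounds the $n$-th derivative of the pressure, $n\ge2$, in terms of the moment of order $n-1$ of the negative eigenvalues, see Theorem \ref{det}.

\subsection{The setting and the main results}

Let $V=V^{(\omega)}(x)$ be a real, jointly measurable random field on $\R^3$, defined on a complete probability space $(\Omega,\mathcal F,\PP)$. We write $t_\pm:=\max\{\pm t,0\}$ and usually omit $\omega$. Our standing assumptions are:
\begin{itemize}
\item[(E)] $V$ is $\Z^3$-ergodic or $\R^3$-ergodic.
\item[(L)] $\PP$-a.s., $V\in L^1_{\rm loc}(\R^3)$, and for each bounded open set $\Lambda$ there are $\vartheta<1$ and $c\ge 0$, which may depend on $\Lambda$ and $\omega$, s.t.\ $U=V_-$ satisfies
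\begin{equation}\label{form}
\int U|u|^2\le \frac{\vartheta}{2}\|\nabla u\|^2+c\|u\|^2,\qquad u\in \mathcal C_0^\infty(\Lambda).
\end{equation}
\end{itemize}
Assumption (L) serves to define the operators. The bound \eqref{form} holds if $V_-\in L^{3/2}_{\rm loc}(\R^3)$.

We absorb the physical constants in the field $b\in\R$. The spectrum is gauge invariant, so we may choose
\[
p_1:=-i\partial_1,\qquad p_2=p_2(b):=-i\partial_2-bx_1,\qquad p_3:=-i\partial_3 .
\]
For $\Lambda$ bounded and open, $H_\Lambda(b)$ is the Dirichlet operator defined by the closure of the form
\[
h_b(u):=\frac12\sum_{j=1}^3\|p_ju\|^2+\int V|u|^2,\qquad u\in\mathcal C_0^\infty(\Lambda).
\]
Its form domain $\cQ$ is independent of $b$ and stable under multiplication by Lipschitz functions, and $\e^{-\beta H_\Lambda(b)}$ is trace class for all $\beta>0$. Let $N_\Lambda(E,b)$ be the number of eigenvalues strictly below $E$. Set $\Lambda_L:=(-L/2,L/2)^3$ and $H_L:=H_{\Lambda_L}$. By Dirichlet bracketing, the integrated density of states
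\[
\cN(E,b):=\lim_{k\to\infty}2^{-3k}\,\E\big[N_{\Lambda_{2^k}}(E,b)\big]\in[0,\infty]
\]
exists as an increasing limit. For $\gamma\ge1$ consider the following condition, which involves the zero field only:
\[
({\rm M}_\gamma)\qquad \int_{-\infty}^0|E|^{\gamma-1}\cN(E,0)\,\dd E+\int_0^\infty \e^{-\beta E}\cN(E,0)\,\dd E<\infty\quad\text{for all }\beta>0 .
\]

Let $E_0:=\inf\{E:\cN(E,0)>0\}\in[-\infty,\infty)$. By the diamagnetic inequality, $\PP$-a.s., $H_L(b)\ge E_0$ for all $L$ and $b$. Let $\epsilon=+1$ for fermions and $\epsilon=-1$ for bosons. The set of admissible inverse temperatures, fields and fugacities is
\[
\mathcal O_\epsilon:=\big\{(\beta,b,z)\in(0,\infty)\times\R\times\mathbb C:\ \epsilon z\notin(-\infty,-\e^{\beta E_0}]\big\}.
\]
If $E_0=-\infty$ we read $\e^{\beta E_0}=0$, so that positive fugacities remain admissible for fermions only. With $\ff(\xi):=\ln(1+\epsilon z\e^{-\beta\xi})$, the pressure and the susceptibilities at finite volume are
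\[
P_L(\beta,b,z):=\frac{\epsilon}{\beta|\Lambda_L|}\Tr \ff(H_L(b)),\qquad \cX_{L,n}:=\partial_b^nP_L\quad(n\ge0).
\]
We shall see that $P_L$ is smooth in $b$. Finally put
\begin{equation}\label{Pinf}
P_\infty(\beta,b,z):=\int_{E_0}^\infty\frac{z\e^{-\beta E}}{1+\epsilon z\e^{-\beta E}}\,\cN(E,b)\,\dd E .
\end{equation}

\begin{theorem}\label{main}
Suppose {\rm(E)}, {\rm(L)} and $({\rm M}_\gamma)$ for some $\gamma\ge1$. Then:

\noindent i) For every integer $0\le n\le\gamma+1$, $\partial_b^nP_\infty$ exists, is continuous on $\mathcal O_\epsilon$ and is analytic in $z$. Moreover $\PP$-a.s.,
\[
\lim_{L\to\infty}\cX_{L,n}=\partial_b^nP_\infty\quad\text{uniformly on every compact subset of }\mathcal O_\epsilon .
\]
The $z$-derivatives, in particular the density $\beta z\partial_zP_L$, converge in the same sense.

\noindent ii) For each compact set $K\subset\mathcal O_\epsilon$ there is a constant $C$, independent of $n$, s.t.
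\[
\sup_K|\partial_b^nP_\infty|\le C^n(n!)^2\Big(1+\int_{-\infty}^0|E|^{n-2}\cN(E,0)\,\dd E\Big),\qquad 2\le n\le\gamma+1 .
\]
In particular, if $E_0>-\infty$, then i) holds for all $n$ and $P_\infty$ is of Gevrey class $2$ in $b$.
\end{theorem}

Let $Q:=(0,1)^3$. We call $U\ge0$ \emph{uniformly form-bounded} if, $\PP$-a.s., \eqref{form} holds for $\Lambda=\R^3$ with non-random $\vartheta<1$ and $c$.

\begin{corollary}\label{cor}
Let $n\ge2$. Suppose {\rm(E)}, $V\in L^1_{\rm loc}(\R^3)$ a.s., and $V_-\le U+W$, where $U$ is uniformly form-bounded, $W\ge0$, and
\[
\sup_{y\in\Z^3}\E\Big[\int_{y+Q}W^{n+\frac12}\Big]<\infty .
\]
Then {\rm(L)} and $({\rm M}_{n-1})$ hold. Hence $\cX_{L,0},\dots,\cX_{L,n}$ converge as in Theorem \ref{main}.
\end{corollary}

When $W=0$ the limits can be written with the bulk operator $H_\infty(b)$, defined by the closure of $h_b$ on $\mathcal C_0^\infty(\R^3)$. In Section 3 we define by an explicit recursion non-commutative polynomials $\mathcal W_n(R,p_1,p_2)$, the first one being $\mathcal W_1=iRp_1Rp_2R$. The contour $\partial\cS$ around $[E_0,\infty)$ is defined in \eqref{S}.

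\begin{theorem}\label{bulk}
Suppose {\rm(E)}, $V\in L^1_{\rm loc}(\R^3)$ a.s., and $V_-$ uniformly form-bounded. Then on $\mathcal O_\epsilon$ and for all $n\ge1$,
\begin{equation}\label{bulkf}
\partial_b^nP_\infty=\frac{\epsilon}{\beta}\,\frac{i}{2\pi}\int_{\partial\cS}\ff(\xi)\,\E\Big[\Tr\Big(\one_Q\,\mathcal W_n\big((H_\infty(b)-\xi)^{-1},p_1,p_2\big)\one_Q\Big)\Big]\dd\xi .
\end{equation}
\end{theorem}

The last theorem shows that these results are sharp.

\begin{theorem}\label{sharp}
i) Suppose {\rm(E)} and {\rm(L)}, and let $\epsilon=+1$. If $({\rm M}_1)$ fails, there is $\beta>0$ s.t., $\PP$-a.s., $P_L(\beta,b,z)\to+\infty$ for all $b\in\R$ and $z>0$.

\noindent ii) Let $n\ge2$ and let $\Phi:[0,\infty)\to[0,\infty)$ satisfy $\Phi(t)=o(t^{n+1/2})$ as $t\to\infty$. There is a locally bounded $\Z^3$-ergodic potential $V\le0$ with $\E[\int_Q\Phi(V_-)]<\infty$ and the following property, for $\epsilon=+1$ and all $\beta,z>0$. If $n=2$, the limiting pressure is infinite. If $n\ge3$, then $\partial_b^{n-1}P_\infty$ exists but is Lipschitz in $b$ on no open interval, and $\PP$-a.s., $\sup_{b\in I}|\cX_{L,n}|\to\infty$ for every open interval $I$.

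\noindent iii) For $V=0$, $\epsilon=-1$, $\beta>0$ and $0<z<1$, there is $c>0$ s.t.\ $|\partial_b^nP_\infty(\beta,0,z)|\ge c^n(n!)^2$ for all even $n\ge2$.
\end{theorem}

\subsection{Discussions and examples}

By Theorems \ref{main} and \ref{sharp} $i)$, condition $({\rm M}_1)$ says exactly that the Fermi pressure has a finite limit at all temperatures. So the magnetization and the susceptibility need no assumption of their own. For $n\ge3$, Theorem \ref{sharp} $ii)$ with $\Phi(t)=t^{n+1/2}/\ln(2+t)$ gives, by \eqref{LT} below, a counterexample satisfying $({\rm M}_\gamma)$ for every $\gamma<n-1$. We do not claim that $({\rm M}_{n-1})$ is necessary for each individual potential. We only consider Dirichlet boundary conditions. The proof of Theorem \ref{main} is the same in any dimension $d\ge2$.

\smallskip
\noindent\textbf{1.} \textit{The potentials of \cite{BS}.} If $V_-\in L^p_{\rm uloc}(\R^3)$ a.s.\ with $p>\frac32$, its norm is non-random by ergodicity, and $V_-$ is uniformly form-bounded. Then $E_0$ is the bottom of the almost-sure spectrum, and the fugacity domains are those of \cite{BS}. Theorems \ref{main} and \ref{bulk} give all the susceptibilities at all fields. Coulomb singularities are allowed, and $V_+$ is subject to no growth or moment condition.

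\smallskip
\noindent\textbf{2.} \textit{Gaussian and attractive Poisson fields.} An ergodic Gaussian field has moments of all orders. So does a Poisson field with a single-site potential in $L^1\cap L^\infty$ of arbitrary sign. Although in general $E_0=-\infty$, all the susceptibilities of the Fermi gas converge.

\smallskip
\noindent\textbf{3.} \textit{Alloy-type fields with unbounded couplings.} Let $V=\sum_{y\in\Z^3}\omega_y\,u(\cdot-y)$, with $u\ge0$ bounded and compactly supported and with i.i.d.\ couplings. The susceptibility of order $n\ge2$ converges if $\E[(\omega_0)_-^{n+1/2}]<\infty$.

\subsection{The content}

Section 2 contains the key estimate, which bounds the singular values of the velocity by the negative eigenvalues. It also compares the spectra at two different fields. In Section 3 we expand the derivatives of the resolvent w.r.t.\ $b$. In Section 4 we prove the deterministic bound and the equicontinuity of the derivative of highest order. Section 5 deals with the bulk operators, and Section 6 contains the proofs of the results stated above. One technical lemma is proved in the Appendix.

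\section{Spectral estimates at finite volume}

In Sections 2--4 nothing is random. We fix a bounded open set $\Lambda$ and a potential as in (L), and write $H=H_\Lambda(b)$, $h=h_b$, $N(E)=N_\Lambda(E,b)$. \emph{The constants never depend on $\Lambda$, $V$ or $b$.} For $\lambda>0$ and $T>0$ put
\[
M_\gamma(\lambda)=M_\gamma(\lambda,b):=\Tr\big(H_-^\gamma\,\one(H<-\lambda)\big),\qquad G_T:=(T+|H|)^{-1/2}.
\]

Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular values of a compact operator $A$. We write $\|A\|_1$ for the trace norm and $\|A\|_{(r)}:=\sum_{k\le r}s_k(A)$ for the Ky Fan norms. The number of singular values larger than $\sigma$ is denoted by $\fn(\sigma,A)$. Recall that $\fn(\sigma,A)\le r$ if and only if $A$ is the sum of an operator of norm $\le\sigma$ and an operator of rank $\le r$.

We only use two properties of $h$. For $u\in\cQ$, $v\in\R$ and $\chi$ real and Lipschitz, we have the boost formula and the IMS formula:
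\begin{gather}
h(\e^{-ivx_j}u)=h(u)-v\langle u,p_ju\rangle+\tfrac12v^2\|u\|^2,\label{boost}\\
h(\chi u)=\Re\, h(\chi^2u,u)+\tfrac12\|u\nabla\chi\|^2.\label{IMS}
\end{gather}
We fix once and for all a real function $\chi\in\mathcal C_0^\infty((-1,1))$ with $\sum_{k\in\Z}\chi(t-k)^2=1$.

\subsection{The velocity operator}

Let $p$ be $p_1$ or $p_2$, and let $x$ be the corresponding coordinate.

\begin{proposition}\label{vel}
Let $T>0$ and $A:=T^{1/2}G_T\,p\,G_T$. There is a universal constant $C$ s.t.\ for all $\gamma\ge1$, $\kappa\ge1$ and all integers $r\ge0$,
\[
\sum_{k\le r}s_k(A)^{2\gamma+2}\le C^{\gamma}\big(\kappa^{2\gamma+2}\,r+T^{-\gamma}M_\gamma(\kappa^2T)\big).
\]
\end{proposition}

The proof needs two lemmas. Both use the fact that a boost turns a fast state of moderate energy into a state of very negative energy.

\begin{lemma}\label{rough}
For all $\lambda>0$, $\fn(2\lambda^{-1/2},G_\lambda pG_\lambda)\le2N(-\lambda)$.
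\end{lemma}

\begin{proof}
We have $h\ge-\lambda$ on a subspace of codimension $N(-\lambda)$. By \eqref{boost} with $v=\pm\sqrt\lambda$, each of the two inequalities $\pm\sqrt\lambda\langle u,pu\rangle\le h(u)+\frac32\lambda\|u\|^2\le2\|G_\lambda^{-1}u\|^2$ holds on a subspace of the same codimension. Now apply the min-max principle.
\end{proof}

The next lemma gains a factor $\tau/v^2$, which is what produces the optimal exponent. It may be seen as a localized form of the Thomas--Reiche--Kuhn sum rule.

\begin{lemma}\label{window}
Let $\tau>0$, $v\ge\sqrt\tau$ and $\Pi:=\one(|H|\le\tau)$. There is a universal constant $C_1$ s.t.
\[
\fn(C_1v,\Pi p\Pi)\le 8\,\tau v^{-2}N(-v^2).
\]
\end{lemma}

\begin{proof}
Put $\chi_k:=\chi(vx-k)$. Only finitely many of these functions meet $\Lambda$. On the finite-dimensional space $\Ran\Pi$ define the quadratic forms
\begin{align*}
J_k(u)&:=\langle\chi_ku,p\chi_ku\rangle=\Re\langle\chi_k^2u,pu\rangle,\\
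m_k(u)&:=2v\|\chi_ku\|^2+\frac1{2v^3}\|\chi_kHu\|^2+\frac1{2v}\|\chi_k'u\|^2 .
\end{align*}
Then $\sum_kJ_k(u)=\langle u,pu\rangle$, and $\sum_km_k(u)\le Cv\|u\|^2$ because $\tau\le v^2$. Let $B_k$ be the Hermitian operator on $\Ran\Pi$ associated with $J_k-m_k$, and let $d_k$ be the number of its positive eigenvalues.

We first bound these eigenvalues. The function $\Theta_k(x):=\int_{-\infty}^x\chi_k^2$ takes its values in $[0,1/v]$, and $|J_k(u)|=2|\Im\, h(\Theta_ku,u)|=2|\Im\langle\Theta_ku,Hu\rangle|$. Hence $B_k\le2\tau/v$.

Next we bound their number. Let $\phi:=\e^{-ivx}\chi_ku$. From \eqref{boost}, \eqref{IMS} and the inequality
$\Re\langle\chi_k^2u,Hu\rangle\le\frac{v^2}2\|\chi_ku\|^2+\frac1{2v^2}\|\chi_kHu\|^2$, we get
\[
h(\phi)+v^2\|\phi\|^2\le-v\langle u,B_ku\rangle .
\]
So $u\mapsto\phi$ is injective on the positive spectral subspace of $B_k$, and $h+v^2$ is negative definite on the image. For different $k$ of the same parity the images have disjoint supports. The min-max principle then gives $\sum_kd_k\le2N(-v^2)$.

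Consequently $\Pi p\Pi\le Cv+B$, where $B:=\sum_k(B_k)_+\ge0$ and $\Tr B\le4\tau v^{-1}N(-v^2)$. Thus $\Pi p\Pi$ has at most $4\tau v^{-2}N(-v^2)$ eigenvalues larger than $(C+1)v$. The same argument with $\e^{ivx}$ applies to $-p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vel}]
Write $G=G_T$. Let $\sigma\ge1$ and let $J$ be the largest integer with $2^J\le\sigma^2$. For $0\le j\le J$ set
\[
\tau_j:=8^jT,\qquad v_j:=2^j\sigma\sqrt T,\qquad \Pi_j:=\one(|H|\le\tau_j),\qquad\Delta_j:=\Pi_j-\Pi_{j-1},
\]
with $\Pi_{-1}:=0$. Then $\tau_j\le v_j^2$ and $v_J^2<2\tau_J$. We have $A=\sum_{j=0}^JA^{(j)}+A'$, where
\begin{align*}
A^{(j)}&:=T^{1/2}G\big(\Delta_j(\Pi_jp\Pi_j)+\Pi_{j-1}(\Pi_jp\Pi_j)\Delta_j\big)G,\\
A'&:=T^{1/2}G\big((1-\Pi_J)p+\Pi_Jp(1-\Pi_J)\big)G .
\end{align*}
Since $\|G\|\le T^{-1/2}$ and $\|G\Delta_j\|\le(8^{j-1}T)^{-1/2}$, Lemma \ref{window} gives
\[
\fn(C2^{-j/2}\sigma,A^{(j)})\le16\cdot2^j\sigma^{-2}N(-v_j^2).
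\]
For $\lambda=v_J^2$ we have $\|(1-\Pi_J)GG_\lambda^{-1}\|\le\sqrt3$ and $\|GG_\lambda^{-1}\|\le(\lambda/T)^{1/2}$. So Lemma \ref{rough} gives
$\fn(7,A')\le4N(-v_J^2)\le8\cdot2^J\sigma^{-2}N(-v_J^2)$.
Now add up the norms and the ranks. If $y$ runs over the numbers $|E/T|^{1/2}$, with $E$ a negative eigenvalue of $H$ counted with multiplicity, we find a universal $C_0$ s.t.
\[
\fn(C_0\sigma,A)\le C\sigma^{-2}\sum_{j\ge0}2^jN(-4^j\sigma^2T)\le2C\sigma^{-3}\sum_{y>\sigma}y,\qquad\sigma\ge1 .
\]
Therefore
\[
\sum_k\Big(\big(s_k(A)/C_0\big)^{2\gamma+2}-\kappa^{2\gamma+2}\Big)_+=(2\gamma+2)\int_\kappa^\infty\sigma^{2\gamma+1}\fn(C_0\sigma,A)\,\dd\sigma\le2C\,\frac{2\gamma+2}{2\gamma-1}\sum_{y>\kappa}y^{2\gamma}.
\]
The last sum equals $T^{-\gamma}M_\gamma(\kappa^2T)$, and the fraction is at most $4$.
\end{proof}

\subsection{Comparison of two fields}

To compare the fields $b$ and $b+\delta$, we localize at the scale $|\delta|^{-1/2}$ in such a way that the term linear in $\delta$ cancels. This idea comes from the work on the Lipschitz continuity of spectral edges, see \cite{Be,CP}.

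\begin{lemma}\label{compare}
There is a universal constant $c_0$ s.t.\ $N_\Lambda(E,b')\le3N_\Lambda(E+c_0|b'-b|,b)$ for all $E,b,b'$. Hence for every non-increasing function $g\ge0$,
\[
\Tr g(H_\Lambda(b'))\le3\Tr g(H_\Lambda(b)-c_0|b'-b|).
\]
\end{lemma}

\begin{proof}
Let $\delta:=b'-b\neq0$ and $\ell:=|\delta|^{-1/2}$. Let $S$ be the threefold convolution of $\one_{[-1/2,1/2]}$. It is supported in $[-\frac32,\frac32]$, $\sqrt S$ is Lipschitz, $\sum_kS(t-k)=1$ and $\sum_k(t-k)S(t-k)=0$. Put $\psi_k:=S(x_1/\ell-k)^{1/2}$ and $u_k:=\e^{-i\delta k\ell x_2}\psi_ku$. Then
\[
h_b(u_k)=h_{b'}(\psi_ku)+\delta\,\Re\langle(x_1-k\ell)\psi_k^2u,p_2(b')u\rangle+\tfrac12\delta^2\|(x_1-k\ell)\psi_ku\|^2 .
\]
The middle terms add up to zero. By \eqref{IMS}, $\sum_kh_b(u_k)\le h_{b'}(u)+c_0|\delta|\,\|u\|^2$. The $u_k$ with $k$ in a given class modulo $3$ do not overlap. Summing them within each class, we get an isometry of $L^2(\Lambda)$ into $L^2(\Lambda)^3$ along which the form $h_b\oplus h_b\oplus h_b$ is at most $h_{b'}+c_0|\delta|$. The min-max principle concludes the proof.
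\end{proof}

\section{An expression for the derivatives of all orders w.r.t.\ $b$}

We use a continuum version of the magnetic derivative of Rammal and Bellissard \cite{RB}, see also \cite[Sect.~2.5]{ST}. It is the infinitesimal form of the gauge invariant perturbation theory of \cite{Ne}, on which \cite{BS} is based.

View $H(b)$ and $p_j$ as bounded maps $\cQ\to\cQ^*$, and $R=(H(b)-\xi)^{-1}$ as a bounded map $\cQ^*\to\cQ$. They are smooth in $b$, and the coordinates $x_j$ are bounded on $\cQ$, $L^2(\Lambda)$ and $\cQ^*$. For a smooth family $A(b)$ of maps between these spaces put
\[
\cD A:=\partial_bA-ix_1[x_2,A],\qquad \dd_jA:=i[x_j,A]\quad(j=1,2).
\]
The $\dd_j$ are derivations, and a direct computation gives
\begin{equation}\label{rule1}
\cD(AB)=(\cD A)B+A(\cD B)+i(\dd_1A)(\dd_2B).
\end{equation}
Since $\partial_bH=-x_1p_2$ and $[x_j,H]=ip_j$, we have $\dd_jR=Rp_jR$ and $\cD R=Rx_1p_2R-x_1Rp_2R$. Thus
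\begin{equation}\label{rule2}
\cD R=iRp_1Rp_2R,\qquad\cD p_j=0,\qquad\dd_jR=Rp_jR,\qquad\dd_jp_k=-\delta_{jk}.
\end{equation}
The rules \eqref{rule1}--\eqref{rule2} define the polynomials $\mathcal W_n$, through $\cD^nR=\mathcal W_n(R,p_1,p_2)$.

A \emph{word of order $n$} is a product of $m\le2n$ letters $p_1,p_2$ and of $n+1+m/2$ letters $R$, in which every $p_j$ stands between two letters $R$. It is a compact operator on $L^2(\Lambda)$.

\begin{proposition}\label{words}
Let $n\ge1$ and $\gamma:=\max\{1,n-1\}$.

\noindent i) $\mathcal W_n$ is a sum of at most $8^n(n!)^2$ words of order $n$, with coefficients of modulus one.

\noindent ii) Let $w$ be a word of order $n$ in which $R$ is replaced with a function $\varphi(H)$ satisfying $\|(T+|H|)\varphi(H)\|\le a$, where $a\ge1$ and $T>0$. Then for all $\kappa\ge1$ and $r\ge0$,
\begin{equation}\label{KF}
\|w\|_{(r)}\le(Ca)^{2n+1}\,T^{-n-1}\big(\kappa^{2\gamma+2}r+T^{-\gamma}M_\gamma(\kappa^2T)\big),
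\end{equation}
with a universal constant $C$.
\end{proposition}

\begin{proof}
$i)$ A word of order $k$ has $l\le4k+1$ letters. By \eqref{rule1}, $\cD$ acts either on one letter or, through $\dd_1$ and $\dd_2$, on a pair of letters. By \eqref{rule2} this produces at most $l(l+1)/2\le8(k+1)^2$ words of order $k+1$.

$ii)$ Write $\varphi(H)=G_TBG_T$ with $\|B\|\le a$. Each of the $m$ letters $p_j$ then occurs in a factor $G_Tp_jG_T=:T^{-1/2}A_j$. There remain $2n+2-m$ factors $G_T$, each of norm $\le T^{-1/2}$, and at most $2n+1$ factors $B$. Horn's inequality states that $\|X_1\cdots X_m\|_{(r)}\le\sum_{k\le r}\prod_is_k(X_i)$, see \cite[Ch.~1]{Si}. Since $m\le2\gamma+2$, it gives
\[
\|w\|_{(r)}\le a^{2n+1}T^{-n-1}\sum_{k\le r}\big(1+s_k(A_1)^{2\gamma+2}+s_k(A_2)^{2\gamma+2}\big).
\]
It remains to apply Proposition \ref{vel}.
\end{proof}

\section{The finite-volume diamagnetic response}

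Fix $E_0\in[-\infty,\infty)$ and $\eta,t_0,\beta_0>0$. In this section we assume that $H_\Lambda(b)\ge E_0$ for all $b$, and the constants may depend on these four parameters. Let
\begin{equation}\label{S}
\cS:=\big\{\xi\in\mathbb C:\ \Re\xi\ge E_0-\eta,\ \ |\Im\xi|\le\eta+(|\Re\xi|-t_0)_+\big\},
\end{equation}
with positively oriented boundary. We have $|E-\xi|\ge c(1+|\xi|+|E|)$ for $\xi\in\partial\cS$ and real $E\ge E_0$. So \eqref{KF} applies to the resolvent on $\partial\cS$, with $T$ comparable to $1+|\xi|$ and $a$ bounded. We call $f$ \emph{admissible} if it is holomorphic near $\cS$ and
\[
|f(\xi)|\le(1+|\xi|)\,\e^{-\beta_0(\Re\xi)_+},\qquad\xi\in\cS .
\]

Let $(\beta,b,z)$ vary in a compact subset of $\mathcal O_\epsilon$. Then $\eta,t_0,\beta_0$ can be chosen so that $\ff$, $\partial_\beta\ff$ and $\partial_z\ff$ are admissible up to a common constant factor. Indeed, for large $\Re\xi$ we have $|z\e^{-\beta\xi}|\le\frac12$. If $E_0=-\infty$ and $-\Re\xi$ is large, $\ff$ is continued by $\ln(\epsilon z)-\beta\xi+\ln(1+\epsilon z^{-1}\e^{\beta\xi})$. On the remaining bounded part of $\cS$, $1+\epsilon z\e^{-\beta\xi}$ avoids $(-\infty,0]$ if $\eta$ is small.

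Set $\alpha_0:=\beta_0/30$ and
\[
\fm_\gamma=\fm_\gamma(\Lambda,b):=\Tr\big(H_-^\gamma+\e^{-\alpha_0H_+}\big).
\]
The two results of this section are the following.

\begin{theorem}\label{det}
Let $f$ be admissible. Then $b\mapsto\Tr f(H_\Lambda(b))$ is smooth, and for all $n\ge1$,
\[
\big|\partial_b^n\Tr f(H_\Lambda(b))\big|\le C^n(n!)^2\,\fm_\gamma(\Lambda,b),\qquad\gamma=\max\{1,n-1\},
\]
where $C$ depends only on $E_0,\eta,t_0,\beta_0$.
\end{theorem}

\begin{proposition}\label{equi}
Let $f$ be admissible, $n\ge2$ and $\gamma=n-1$. Consider a sequence of data $(\Lambda,V,b,b')$ with $|\Lambda|\ge1$ and $b'-b\to0$. Suppose that along this sequence, at both fields,
\begin{equation}\label{UI}
\sup\frac{\fm_\gamma}{|\Lambda|}<\infty,\qquad\lim_{\lambda\to\infty}\limsup\frac{M_\gamma(\lambda)}{|\Lambda|}=0 .
\end{equation}
Then $|\Lambda|^{-1}\big(\partial_b^n\Tr f(H_\Lambda(b'))-\partial_b^n\Tr f(H_\Lambda(b))\big)\to0$.
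\end{proposition}

\subsection{Proof of Theorem \ref{det}}

Let $\lambda_j:=\sinh j$ and $T_j:=\cosh j$, $j\in\Z$. If $E_0$ is finite, let $\Gamma:=\partial\cS$; by decreasing $\eta$ we may assume that $E_0-\eta$ is none of the $\lambda_j$. If $E_0=-\infty$, let $\Gamma$ be the boundary of $\cS\cap\{\Re\xi\ge\lambda_{j_0}\}$, where $j_0$ is chosen, locally uniformly in $b$, so that $\lambda_{j_0+2}<\inf\sigma(H)$. The function $f(H)=\frac i{2\pi}\int_\Gamma fR\,\dd\xi$ is smooth in $b$ for the operator norm, and
\begin{equation}\label{Dn}
D_n(b):=\cD^nf(H)=\frac i{2\pi}\int_\Gamma f(\xi)\,\mathcal W_n(R,p_1,p_2)\,\dd\xi .
\end{equation}

We first rewrite this integral with integrands of finite rank. Let $\Gamma_j$ be the part of $\partial\cS$ where $\lambda_{j-1}\le\Re\xi\le\lambda_j$, and let $\Sigma_j:=\cS\cap\{\Re\xi=\lambda_j\}$, oriented upwards. For a word $w=w(\xi)$ of order $n$, let $w_j$ be the word obtained by replacing each $R$ with $R\,\one(H\ge\lambda_{j+1})$. It is holomorphic for $\Re\xi<\lambda_{j+1}$, so that
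$\int_{\Gamma_j}fw_j=\int_{\Sigma_{j-1}}fw_j-\int_{\Sigma_j}fw_j$. Summing over $j$, we get
\begin{equation}\label{tele}
\int_\Gamma fw\,\dd\xi=\sum_{j\in\Z}X_j,\qquad X_j:=\int_{\Gamma_j}f\,(w-w_j)\,\dd\xi+\int_{\Sigma_j}f\,(w_{j+1}-w_j)\,\dd\xi .
\end{equation}
The decay of $f$ removes the boundary term at $+\infty$. If $E_0=-\infty$, then $w_j=w$ for $j\le j_0+1$. So $X_j=0$ for $j\le j_0$, and the boundary term on $\Sigma_{j_0}$ cancels the left side of $\Gamma$.

Let $Y(\xi)$ be one of the two differences in $X_j$. Replacing the letters one at a time, we see that
\begin{equation}\label{rank}
{\rm rank}\,Y(\xi)\le(2n+1)N(\lambda_{j+2}).
\end{equation}
Since $\lambda_{j+1}-\lambda_j\ge cT_j$, both words in $Y(\xi)$ satisfy the hypothesis of Proposition \ref{words} $ii)$ with $T=T_j$ and $a$ independent of $j$. This holds for all $\xi$ within a fixed distance of the path of integration. Taking $\kappa=1$ and $r$ equal to the rank, we obtain for such $\xi$
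\begin{equation}\label{Y}
\|Y(\xi)\|_1\le C^n\,T_j^{-2}\big(N(\lambda_{j+2})+T_j^{-1}\fm_\gamma\big).
\end{equation}
The paths have length at most $CT_j$, and on them $|f|\le CT_j\e^{-\beta_0(\lambda_{j-1})_+}$. If $j\le-3$, then $N(\lambda_{j+2})\le|\lambda_{j+2}|^{-\gamma}\fm_\gamma\le CT_j^{-1}\fm_\gamma$. If $j\ge-2$, then $N(\lambda_{j+2})\le\e^{\alpha_0\lambda_{j+2}}\fm_\gamma$ and $\lambda_{j+2}\le21(\lambda_{j-1})_++C$. In both cases
\begin{equation}\label{Xj}
\|X_j\|_1\le C^n\,T_j^{-1}\,\fm_\gamma .
\end{equation}
This is summable in $j$. With Proposition \ref{words} $i)$ it gives $\|D_n\|_1\le C^n(n!)^2\fm_\gamma$.

It remains to identify $\Tr D_n$. The map $\mathcal LA:=ix_1[x_2,A]$ is bounded on the trace class, commutes with $\partial_b$, and satisfies $\Tr\mathcal LA=0$. For fixed $\Lambda$ every $\fm_\gamma$ is finite, and locally bounded in $b$ by Lemma \ref{compare}. Hence $\partial_b^nf(H)=(\cD+\mathcal L)^nf(H)$ is locally bounded in trace norm for every $n$. By Taylor's formula with integral remainder, $f(H)$ is then smooth in trace norm, and
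\begin{equation}\label{trace}
\partial_b^n\Tr f(H)=\Tr D_n(b).
\end{equation}
This proves the theorem.\qed

\subsection{Proof of Proposition \ref{equi}}

We cannot use the derivative of order $n+1$, which may be unbounded. We compare the two fields directly by means of the following lemma, proved in the Appendix. Set $\delta:=b'-b$ and $\nu(\lambda):=N_\Lambda(-\lambda,b)+N_\Lambda(-\lambda,b')$.

\begin{lemma}\label{inter}
Let $0<|\delta|\le1$. There are functions $\theta_0,\theta_1$, depending only on $\delta$, with $|\theta_0|^2+|\theta_1|^2=1$ and the following property. For every word $w$, $\xi\in\partial\cS$ and $\lambda\ge1$,
\[
\fn\big(C_\lambda|\delta|^{1/2},\ \theta_lw(b',\xi)-w(b,\xi)\theta_l\big)\le C\nu(\lambda),\qquad l=0,1,
\]
where $C$ depends only on $w$, and $C_\lambda$ depends only on $w$, $\xi$ and $\lambda$.
\end{lemma}

Put $X:=D_n(b')-\sum_l\bar\theta_lD_n(b)\theta_l$. Since $\Tr X=\Tr D_n(b')-\Tr D_n(b)$, by \eqref{trace} it suffices to show that $\|X\|_1=o(|\Lambda|)$.

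\smallskip
\noindent\textit{Step 1: reduction to a Ky Fan norm.} Let $\varsigma>0$. By \eqref{Xj} and \eqref{UI}, the terms of \eqref{tele} with $|j|>J$ have total trace norm at most $\varsigma|\Lambda|$ if $J$ is large, uniformly along the sequence. For $|j|\le J$, \eqref{Y} and Cauchy's estimate show that $Y$ is Lipschitz in $\xi$ for the trace norm, with constant $O(|\Lambda|)$. So up to an error $\varsigma|\Lambda|$ we may replace $Y$ with a step function having a bounded number of steps. By \eqref{rank} the resulting integral has rank $O(|\Lambda|)$.

We apply this to each word and at both fields. It follows that for each $\varsigma>0$ there is a constant $\rho$ s.t.\ $X$ lies within $\varsigma|\Lambda|$, in trace norm, of an operator of rank at most $r:=\lceil\rho|\Lambda|\rceil$. Then $\|X\|_1\le\|X\|_{(r)}+2\varsigma|\Lambda|$. We are left with proving $\|X\|_{(r)}=o(|\Lambda|)$ for fixed $\rho$.

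\smallskip
\noindent\textit{Step 2: reduction to a fixed $\xi$.} By \eqref{KF} with $T=1+|\xi|$, we have at both fields
\[
|f(\xi)|\,\|w(\xi)\|_{(r)}\le C(1+|\xi|)^{-n}|\Lambda|,\qquad\xi\in\partial\cS ,
\]
which is integrable since $n\ge2$. If $E_0=-\infty$, the same bound holds on the left side of $\Gamma$. So we can let $j_0\to-\infty$ and take $\Gamma=\partial\cS$ in \eqref{Dn}. By dominated convergence it is enough to prove $\|Z\|_{(r)}=o(|\Lambda|)$ for fixed $w$ and $\xi\in\partial\cS$, where
\[
Z:=w(b',\xi)-\sum_l\bar\theta_lw(b,\xi)\theta_l=\sum_l\bar\theta_l\big(\theta_lw(b',\xi)-w(b,\xi)\theta_l\big).
\]

\smallskip
\noindent\textit{Step 3: conclusion.} By Lemma \ref{inter}, at most $C\nu(\lambda)$ singular values of $Z$ exceed $C_\lambda|\delta|^{1/2}$. We bound their sum by \eqref{KF}. For all $\kappa,\lambda\ge1$ this gives
\[
\|Z\|_{(r)}\le C_\lambda|\delta|^{1/2}r+C\kappa^{2n}\nu(\lambda)+C\big(M_\gamma(\kappa^2,b)+M_\gamma(\kappa^2,b')\big).
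\]
Divide by $|\Lambda|$ and take the $\limsup$ along the sequence. Then let $\lambda\to\infty$, and finally $\kappa\to\infty$. Since $N(-\lambda)\le M_\gamma(\lambda)$, the result is $0$ by \eqref{UI}.\qed

\section{The bulk operators}

\begin{proposition}\label{bulkp}
Under the assumptions of Theorem \ref{bulk}, fix $n\ge1$ and $(\beta,b,z)\in\mathcal O_\epsilon$. For $L\in2\mathbb N$, $\cX_{L,n}$ is a.s.\ bounded by a constant independent of $\omega$ and $L$, and $\E[\cX_{L,n}]$ tends to the r.h.s.\ of \eqref{bulkf} as $L\to\infty$.
\end{proposition}

\begin{proof}
Here $E_0$ is finite. Let $\cQ_\infty$ be the form domain of $H_\infty(b)$, with squared norm $\sum_j\|p_ju\|^2+\int(1+V_+)|u|^2$. By the diamagnetic inequality this is equivalent to $h_b(u)+C\|u\|^2$, with non-random constants. For $\Lambda$ a box or $\R^3$, and $\xi\in\partial\cS$, we regard $R_\Lambda:=(H_\Lambda(b)-\xi)^{-1}$ as a map $\cQ_\infty^*\to\cQ_\infty$, by restriction and extension by zero. It is bounded uniformly in $\Lambda$, $\xi$ and $\omega$. Moreover $R_\Lambda(H_\infty(b)-\xi)u=u$ for $u\in\mathcal C_0^\infty(\Lambda)$. Hence $R_\Lambda\to R_{\R^3}$ strongly as $\dist(Q,\R^3\setminus\Lambda)\to\infty$, and the same holds for every word $w_\Lambda$.

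Multiplication by a bounded compactly supported function is compact from $\cQ_\infty$ to $L^2$, and from $L^2$ to $\cQ_\infty^*$. By Weyl's law its singular values are $O(k^{-1/3})$, uniformly in $\omega$. In particular $\one_Qw_\Lambda\one_Q\to\one_Qw_{\R^3}\one_Q$ in operator norm. Let $\varphi\in\mathcal C_0^\infty(\R^3)$ equal $1$ on $Q$. Commuting $\varphi$ with the resolvent gives
\[
\one_QR_\Lambda=\one_QR_\Lambda\varphi+\one_QR_\Lambda\Big(-i\sum_jp_j\,(\partial_j\varphi)+\tfrac12\Delta\varphi\Big)R_\Lambda .
\]
Each term contains two such multiplications, so $s_k(\one_QR_\Lambda)\le Ck^{-2/3}$ on $L^2$. The same holds for $R_\Lambda\one_Q$.

A word of order $n\ge1$ has the form $R_\Lambda BR_\Lambda$, where $B$ is the identity or contains a letter $R_\Lambda$. In both cases $B$ is uniformly bounded on $L^2$, because $p_j$ maps $\cQ_\infty$ to $L^2$ and $L^2$ to $\cQ_\infty^*$. Thus $s_k(\one_Qw_\Lambda\one_Q)\le Ck^{-4/3}$. So the traces $\Tr(\one_Qw_\Lambda\one_Q)$ are uniformly bounded, and they converge to $\Tr(\one_Qw_{\R^3}\one_Q)$.

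Now split $\Tr w_{\Lambda_L}$ over the unit cubes $y+Q\subset\Lambda_L$, $y\in\Z^3$. Words are covariant under magnetic translations, so $|\Tr w_{\Lambda_L}|\le CL^3$ and
\[
L^{-3}\,\E[\Tr w_{\Lambda_L}]=L^{-3}\sum_y\E\big[\Tr(\one_Qw_{\Lambda_L-y}\one_Q)\big]\longrightarrow\E\big[\Tr(\one_Qw_{\R^3}\one_Q)\big].
\]
We conclude by \eqref{Dn}, \eqref{trace} and dominated convergence.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{bulk} and \ref{sharp}}

Ergodicity enters through the following standard lemma, whose method is that of \cite{KM}.

\begin{lemma}\label{erg}
Suppose {\rm(E)} and {\rm(L)}. Let $b\in\R$, and let $g\ge0$ be non-increasing and locally absolutely continuous, with $g(+\infty)=0$. Then $\PP$-a.s.,
\[
\lim_{L\to\infty}L^{-3}\Tr g(H_L(b))=\int_\R|g'(E)|\,\cN(E,b)\,\dd E=:\bar g\in[0,\infty].
\]
\end{lemma}

\begin{proof}
The variables $F_\Lambda:=\Tr g(H_\Lambda(b))=\int|g'(E)|N_\Lambda(E,b)\,\dd E$ are measurable, by the min-max principle over a countable core. They are non-negative, increasing in $\Lambda$, superadditive over disjoint open sets, and stationary thanks to the magnetic translations. By monotonicity in $\Lambda$, the $\liminf$ and $\limsup$ of $L^{-3}F_{\Lambda_L}$ can be computed along $L\in2\mathbb N$ and are translation invariant. So they are a.s.\ constant.

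By monotone convergence and superadditivity, $\bar g$ is the supremum of $\E[F_\Lambda]/|\Lambda|$ over the boxes with vertices in $\Z^3$. The superadditive ergodic theorem \cite{AK} states that, when this supremum is finite, $L^{-3}F_{\Lambda_L}$ converges a.s.\ along $L\in2\mathbb N$ to a variable of mean $\bar g$. If $\bar g=\infty$, we fill $\Lambda_L$ with translates of a fixed box $\Lambda$. Birkhoff's theorem then shows that the $\liminf$ is at least $\E[F_\Lambda]/|\Lambda|$, for every such box.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $\gamma$ is an integer. Let $B>0$. By Lemma \ref{compare}, for $|b|\le B$,
\begin{equation}\label{tozero}
\fm_\gamma(\Lambda_L,b)\le C^\gamma\,\fm_\gamma(\Lambda_L,0),\qquad
M_\gamma(\lambda,b)\le3\cdot2^\gamma\Tr\big(H_L(0)+\tfrac\lambda2-c_0B\big)_-^\gamma ,
\end{equation}
where $C$ depends only on $B$ and $\beta_0$. Apply Lemma \ref{erg} and $({\rm M}_\gamma)$ to the right-hand sides, for rational $\beta_0$, $B$ and $\lambda$. We find that $\PP$-a.s., \eqref{UI} holds along every sequence with $L\to\infty$ and bounded fields.

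On $[E_0,\infty)$ we have $\ff(E)=-\int_E^\infty\ff'$ and $|\ff'(E)|\le C\e^{-\beta E_+}$. Split $\ff'$ into the positive and negative parts of its real and imaginary parts. By Lemmas \ref{erg} and \ref{compare}, the integral \eqref{Pinf} converges, and $P_L\to P_\infty$ a.s.\ at each fixed point of $\mathcal O_\epsilon$. We fix $\omega$ s.t.\ this convergence holds on a countable dense subset, and s.t.\ \eqref{UI} holds as above.

Let $K\subset\mathcal O_\epsilon$ be a product of two compact intervals and a closed disk, and let $L_k\to\infty$. Apply Theorem \ref{det} to $\ff$, $\partial_\beta\ff$ and $\partial_z\ff$, and use $|\Tr f(H)|\le C\fm_1$ for $n=0$. We see that the functions $\cX_{L_k,n}$, $0\le n\le\gamma+1$, are uniformly bounded on $K$ and uniformly Lipschitz in $(\beta,z)$. For $n\le\gamma$ they are therefore also uniformly Lipschitz in $b$. For $n=\gamma+1$ they are equicontinuous in $b$ at each $(\beta,z)$, by Proposition \ref{equi}. So all of them are equicontinuous on $K$.

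By the Arzel\`a--Ascoli theorem, a subsequence of $P_{L_k}$ converges uniformly on $K$, together with its first $\gamma+1$ derivatives w.r.t.\ $b$. The limit is continuous and is prescribed on a dense set. So it depends neither on the subsequence nor on $\omega$, and the whole family converges. The limit equals $P_\infty$ everywhere, because $P_L\to P_\infty$ a.s.\ at each fixed point. The statements about $z$ follow from Weierstrass' theorem. This proves $i)$.

For $ii)$, use Theorem \ref{det} and \eqref{tozero} with exponent $n-1$, divide by $L^3$, and let $L\to\infty$ with the help of Lemma \ref{erg}.\qed

\subsection{Proof of Corollary \ref{cor} and Theorem \ref{bulk}}

Since $W\in L^{5/2}_{\rm loc}(\R^3)$ a.s., (L) holds, and $H_L(0)\ge-\frac{1-\vartheta}2\Delta-W-c$. The Lieb--Thirring inequality \cite{LT} states that $\Tr(-\Delta-\phi)_-^\gamma\le C_\gamma\int\phi_+^{\gamma+3/2}$ on $L^2(\R^3)$. It gives
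\begin{equation}\label{LT}
\Tr(H_L(0)-E)_-^\gamma\le C\int_{\Lambda_L}(W+c+E)^{\gamma+\frac32},\qquad E\ge0,\ \gamma\ge1 .
\end{equation}
Take expectations with $\gamma=n-1$. The case $E=0$ bounds the first integral in $({\rm M}_\gamma)$. Since $N(E)\le\Tr(H-E-1)_-^\gamma$, the function $\cN(\cdot,0)$ grows at most polynomially, so the second integral is finite. This proves the corollary.

If $W=0$, the corollary applies for all $n$. Theorem \ref{bulk} then follows from Proposition \ref{bulkp} by dominated convergence.\qed

\subsection{Proof of Theorem \ref{sharp}}

\subsubsection{Proof of $i)$}
Let $g(E):=\ln(1+\e^{-\beta E})$, so that $|g'(E)|\ge\frac\beta2\e^{-\beta E_+}$. If $({\rm M}_1)$ fails, Lemma \ref{erg} gives a $\beta$ for which $L^{-3}\Tr g(H_L(0))\to\infty$ a.s. By Lemma \ref{compare},
$\Tr g(H_L(0))\le3\Tr g(H_L(b)-c_0|b|)\le C(\beta,b,z)\Tr\ff(H_L(b))$.

\subsubsection{Proof of $ii)$}
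We stack thin layers, each of which carries a two-dimensional Fermi gas with a large Fermi energy $\mu_j$. Their de Haas--van Alphen oscillations (see \cite{HS} for this effect) add up to a lacunary series in $1/b$.

\smallskip
\noindent\textit{The potential.} Let $-e_*<0$ be the ground state energy of $-\frac12\frac{\dd^2}{\dd t^2}-\one_{(-1,1)}$ on $\R$. Choose $a_j\to\infty$, with $a_1$ large, and put $\mu_j:=e_*a_j$ and $q_j:=j\mu_j^{-n}$. If the $a_j$ grow fast enough, then
\begin{equation}\label{choice}
\mu_{j+1}\ge\mu_j^{n+3},\qquad\sum_jq_j<1,\qquad\sum_jq_j\,a_j^{-1/2}\big(\Phi(a_j)+a_j^{n-1/2}\big)<\infty .
\end{equation}
Let $(\omega_k)_{k\in\Z}$ be i.i.d., equal to $a_j$ with probability $q_j$ and to $0$ otherwise. Set $V(x):=-\omega_k$ if $\omega_k\ne0$ and $|x_3-k-\frac12|<\omega_k^{-1/2}$, and $V(x):=0$ elsewhere. This field is $\Z^3$-ergodic and locally bounded. By \eqref{choice}, $\int_Q\Phi(V_-)$ and $\int_QV_-^{n-1/2}$ have finite expectation. So for $n\ge3$, Corollary \ref{cor} applies up to the order $n-1$.

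Let $\varrho$ be the density of states measure of the one-dimensional operator $-\frac12\partial_3^2+V$. Consider a cell $(k,k+1)$ with $\omega_k=a$ large. For both Dirichlet and Neumann conditions, the matching equations of the square well give a lowest eigenvalue $-e_*a+O(a\e^{-c\sqrt a})$. Now add Neumann conditions at the edges of the well. The eigenvalues in the well become $a(\pi^2l^2/8-1)$, $l\ge0$, and those outside are non-negative. Hence the cell has only one negative eigenvalue, and at most $C(1+\sqrt{E_+})$ eigenvalues below $E$, uniformly in $a$.

By Dirichlet--Neumann bracketing, $\varrho((-\infty,E))\le C(1+\sqrt{E_+})$. Moreover the restriction of $\varrho$ to $(-\infty,0)$ consists of clusters of mass $q_j$, located within a distance $o(1)$ of $-\mu_j$ as $j\to\infty$.

\smallskip
\noindent\textit{The pressure.} By separation of variables, $\Tr\ff(H_L(b))=\iint\ff''(E+E')N^\perp_L(E')N^\parallel_L(E)\,\dd E\,\dd E'$, where $N_L^\perp$ and $N_L^\parallel$ are the counting functions of the planar and one-dimensional factors. Here $\ff''>0$. Take expectations, and use monotone convergence along $L=2^k$ together with the density of states of the Landau levels. For $b>0$ this gives
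\[
P_\infty=\frac1{2\pi\beta}\int b\sum_{k\ge0}\ff\big(E+b(k+\tfrac12)\big)\,\varrho(\dd E).
\]
We insert $\ff(E)=\int(t-E)_+\ff''(t)\,\dd t$ and the elementary identity
\[
b\sum_{k\ge0}\big(y-b(k+\tfrac12)\big)_+=\tfrac12y_+^2-\tfrac12b^2\dist(y_+/b,\Z)^2 .
\]
The result is $P_\infty=P_*-\frac{b^2}{4\pi\beta}\Psi(1/b)$, where $P_*:=\frac1{4\pi\beta}\iint\ff''(t)(t-E)_+^2\,\dd t\,\varrho(\dd E)$ is independent of $b$, and
\[
\Psi(s):=\int\psi(s,E)\,\varrho(\dd E),\qquad\psi(s,E):=\int\ff''(t)\dist\big(s(t-E)_+,\Z\big)^2\,\dd t .
\]
Since $0\le\psi\le C\e^{-\beta E_+}$, $\Psi$ is bounded. The constant $P_*$ is finite if and only if $\sum_jq_j\mu_j^2<\infty$. For $n=2$ this series diverges, so the pressure is infinite for $b>0$, and for all $b$ by Lemma \ref{compare}.

\smallskip
\noindent\textit{The oscillations.} Let $n\ge3$, and suppose that $\partial_b^{n-1}P_\infty$ is Lipschitz on some open interval. As $P_\infty$ is even in $b$, $\Psi^{(n-1)}$ is then Lipschitz on an open interval $I'\subset(0,\infty)$. The function $F(s):=\int\ff''(t)\e^{2\pi ist}\,\dd t$ is real analytic and not identically zero. So there is $\varphi\in\mathcal C_0^\infty(I')$ with $\int\varphi F\ne0$. Integrating by parts $n$ times gives
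\begin{equation}\label{Ij}
I_j:=\int\Psi(s)\varphi(s)\e^{-2\pi i\mu_js}\,\dd s=O(\mu_j^{-n})=o(q_j).
\end{equation}

We now compute $I_j$ by splitting $\varrho$ into three parts. The clusters of index larger than $j$ contribute $O(\sum_{l>j}q_l)=o(q_j)$.

Next consider the region $E>-\mu_{j-1}-1$. We have
\[
\psi(s,E)=s^2\int\ff''(t)(t-E)_+^2\,\dd t-2s\sum_{k\ge0}\ff\big(E+(k+\tfrac12)/s\big),
\]
so $|\partial_s^m\psi|\le C_m(1+E_-)^{m+2}\e^{-\beta E_+}$ on the support of $\varphi$. After $n+1$ integrations by parts, this region contributes $O(\mu_{j-1}^{n+3}\mu_j^{-n-1})=o(q_j)$.

There remains the $j$-th cluster, on which $E=-\mu_j+o(1)$. Write $\dist(y,\Z)^2=\sum_{l\in\Z}c_l\e^{2\pi ily}$, where $\sum_l|c_l|<\infty$ and $c_1=-1/(2\pi^2)$. Uniformly on this cluster and in $s$,
\[
\psi(s,E)=\sum_lc_lF(ls)\,\e^{-2\pi ilEs}+o(1).
\]
By the Riemann--Lebesgue lemma and dominated convergence in $l$, only the term $l=1$ survives the integration against $\varphi(s)\e^{-2\pi i\mu_js}$. Altogether $I_j=q_j\big(c_1\int\varphi F+o(1)\big)$, which contradicts \eqref{Ij}.

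Finally, take $\omega$ for which Theorem \ref{main} holds up to the order $n-1$. If $\sup_{b\in I}|\cX_{L,n}|$ were bounded along a sequence $L_k\to\infty$, the limit $\partial_b^{n-1}P_\infty$ would be Lipschitz on $I$. We have just excluded this.

\subsubsection{Proof of $iii)$}
The pressure of the perfect Bose gas is given by the classical formula
\[
P_\infty=\frac1{\beta(2\pi\beta)^{3/2}}\sum_{l\ge1}\frac{z^l}{l^{5/2}}\,\frac{l\beta b/2}{\sinh(l\beta b/2)} .
\]
All derivatives of $t/\sinh t$ are bounded on $\R$, so we may differentiate term by term. For even $n\ge2$, the Taylor coefficient of order $n$ of $t/\sinh t$ has modulus $2\pi^{-n}\sum_{k\ge1}(-1)^{k+1}k^{-n}\ge\pi^{-n}$. At $b=0$ all terms of the differentiated series have the same sign. Keeping only $l=n$, we get
\[
|\partial_b^nP_\infty(\beta,0,z)|\ge\frac{n!}{\beta(2\pi\beta)^{3/2}}\Big(\frac{\beta z}{2\pi}\Big)^nn^{n-5/2}\ge c^n(n!)^2 .
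\]
This completes the proof of Theorem \ref{sharp}.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{inter}}

Primed objects refer to the field $b'$ and unprimed ones to $b$. Put $G:=(1+|H|)^{-1/2}$ and $G':=(1+|H'|)^{-1/2}$. We write $A=O_\lambda(t)$ if $A$ is the sum of an operator of norm at most $C_\lambda t$ and an operator of rank at most $C\nu(\lambda)$. Equivalently, $A$ is bounded by $C_\lambda t$ on a closed subspace of codimension at most $C\nu(\lambda)$. This notation is compatible with sums, products and adjoints. By Lemma \ref{rough},
\begin{equation}\label{A1}
Gp_jG=O_\lambda(1),\qquad G'p_j'G'=O_\lambda(1),\qquad j=1,2.
\end{equation}
We shall also use that, at either field,
\begin{equation}\label{A2}
h(u)\ge-\lambda\|u\|^2\quad\text{and}\quad\|G^{-1}u\|^2\le h(u)+3\lambda\|u\|^2\qquad\text{if }u\perp\Ran\one(H<-\lambda).
\end{equation}

\smallskip
\noindent\textit{Real multipliers.} Let $m$ be a real function with $|m|+|\nabla m|\le C$. Put $a:=1+\|m\|_\infty^2$ and $\tilde m:=(a-m^2)^{1/2}$. By \eqref{IMS}, $h'(mu)+h'(\tilde mu)\le a\,h'(u)+C\|u\|^2$. Impose that $mu$ and $\tilde mu$ be orthogonal to $\Ran\one(H'<-\lambda)$. Then \eqref{A2} gives $\|G'^{-1}mu\|^2\le C\lambda\|G'^{-1}u\|^2$. Hence
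\begin{equation}\label{A3}
G'^{-1}mG'=O_\lambda(1).
\end{equation}

\smallskip
\noindent\textit{Multipliers with a gauge phase.} Let $\ell:=|\delta|^{-1/2}\ge1$ and $l\in\{0,1\}$. For real $\psi\in\mathcal C_0^\infty((-1,1))$ define
\[
m[\psi]:=\sum_{k\in l+2\Z}\psi(x_1/\ell-k),\qquad\theta[\psi]:=\sum_{k\in l+2\Z}\psi(x_1/\ell-k)\,\e^{-i\delta k\ell x_2}.
\]
The terms of each sum have disjoint supports. Let $\dot\psi$ be the derivative of $\psi$, and let $t\psi$ be the function $t\mapsto t\psi(t)$. A direct computation gives
\begin{equation}\label{A4}
p_1\theta[\psi]-\theta[\psi]p_1'=-i\ell^{-1}\theta[\dot\psi],\qquad p_2\theta[\psi]-\theta[\psi]p_2'=\delta\ell\,\theta[t\psi],
\end{equation}
and $\theta[\psi]$ commutes with $p_3$. Note that $\ell^{-1}=|\delta|\ell=|\delta|^{1/2}$. With $m:=m[\psi]$ and $m_1:=\delta\ell\,m[t\psi]$ we also have
\[
h(\theta[\psi]u)=h'(mu)+\Re\langle m_1u,p_2'mu\rangle+\tfrac12\|m_1u\|^2 .
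\]
By \eqref{A1} and \eqref{A3}, the r.h.s.\ is at most $C_\lambda\|G'^{-1}u\|^2$ on a subspace of codimension at most $C\nu(\lambda)$. Imposing also $\theta[\psi]u\perp\Ran\one(H<-\lambda)$ and using \eqref{A2}, we obtain the first of the two bounds
\begin{equation}\label{A5}
G^{-1}\theta[\psi]G'=O_\lambda(1),\qquad G\,\theta[\psi]G'^{-1}=O_\lambda(1).
\end{equation}
Exchanging $b$ and $b'$ turns $\theta[\psi]$ into its complex conjugate, so the second bound follows by taking adjoints.

\smallskip
\noindent\textit{Conclusion.} Define $\theta_l:=\theta[\chi]$, with $\chi$ as in Section 2. Then $|\theta_0|^2+|\theta_1|^2=1$. Put $\zeta_j:=p_j\theta_l-\theta_lp_j'$. By \eqref{A4}, $\|\zeta_j\|\le C|\delta|^{1/2}$. As maps $\cQ\to\cQ^*$,
\[
H\theta_l-\theta_lH'=\frac12\sum_{j=1}^2\big(p_j\zeta_j+\zeta_jp_j'\big).
\]
So \eqref{A1}, \eqref{A4} and \eqref{A5} give $G(H\theta_l-\theta_lH')G'=O_\lambda(|\delta|^{1/2})$.

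Now move $\theta_l$ through the word $w$, one letter at a time, by means of
\[
\theta_lR'-R\theta_l=R(H\theta_l-\theta_lH')R',\qquad\theta_lp_j'-p_j\theta_l=-\zeta_j .
\]
Write $R=GBG$ and $R'=G'B'G'$, where $\|B\|$ and $\|B'\|$ are bounded in terms of $\xi$. By \eqref{A1}, each of the resulting terms is a product of factors $O_\lambda(1)$ and of one factor $O_\lambda(|\delta|^{1/2})$. The numbers of terms and of factors depend only on $w$. Hence $\theta_lw(b',\xi)-w(b,\xi)\theta_l=O_\lambda(|\delta|^{1/2})$.\qed

\end{document}
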